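\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cp}{cap}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Model Case}

\begin{document}

\title[A short proof of the Freire--Schwartz inequalities]
{A short proof of the mass-capacity inequalities of Freire and Schwartz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Freire and Schwartz on conformally
flat manifolds with boundary, in every dimension and with all cases of equality.
Its two Euclidean ingredients, the P\'olya--Szeg\H{o} and Aleksandrov--Fenchel
inequalities, come from a single estimate, in which a power of the gradient of a
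$p$-harmonic function serves as a test function for the Newtonian capacity. No
curvature flow or monotonicity formula is used. The original restrictions on the
dimension and on the boundary values of the conformal factor are not needed.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Bray's proof of the Riemannian Penrose inequality \cite{Bray} bounds the mass of an
asymptotically flat manifold from below by the capacity of its minimal boundary. That
step depends on the positive mass theorem. Freire and Schwartz \cite{FS} showed that,
for a class of conformally flat metrics, the bound follows instead from inequalities for
the total mean curvature of a Euclidean hypersurface. The purpose of this note is to
prove their theorem more simply.

Throughout, $n\ge3$ and $\Omega\subset\R^n$ is a nonempty bounded open set, possibly
disconnected, with smooth boundary $\Sigma$. We write $M=\R^n\setminus\Omega$, and $H$ is
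the Euclidean mean curvature of $\Sigma$, equal to $n-1$ for the unit ball. The unit
sphere has area $\omega$ and the unit ball has volume $\beta$. Put
\[
\cH(\Sigma)=\frac1{(n-1)\omega}\int_\Sigma H .
\]

\begin{defn}
As in \cite{FS}, we call $(M,g)$ a \emph{CF-manifold} if $g=u^{4/(n-2)}\delta$ for a
smooth $u>0$ tending to $1$ at infinity, $g$ is asymptotically flat and has nonnegative
scalar curvature, $\Sigma$ is minimal for $g$, and $H>0$.
\end{defn}

The geometric conclusions are the next two theorems. Here $C_g$ and $C_0$ are the
capacities for $g$ and for the Euclidean metric, and $|\Omega|$, $|\Sigma|$ are
Euclidean volume and area. Definitions are recalled in Section~2.

\begin{thm}\label{mass}
The ADM mass $m$ of any CF-manifold satisfies:
\begin{itemize}
\item[(a)] the mass-capacity inequality $m\ge C_g(\Sigma)$;
\item[(b)] the volumetric Penrose inequality $m\ge 2(|\Omega|/\beta)^{\frac{n-2}n}$.
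\end{itemize}
In each case equality characterizes the Riemannian Schwarzschild manifold.
\end{thm}

\begin{thm}\label{eucl}
If $H>0$, then $\Sigma$ satisfies:
\begin{itemize}
\item[(a)] the P\'olya--Szeg\H{o} inequality $\cH(\Sigma)\ge C_0(\Sigma)$;
\item[(b)] the Aleksandrov--Fenchel (or Minkowski) inequality
$\cH(\Sigma)\ge(|\Sigma|/\omega)^{\frac{n-2}{n-1}}$, provided $\Sigma$ is
outer-minimizing.
\end{itemize}
In each case equality characterizes the round ball.
\end{thm}

Both follow from Theorem~\ref{main}, which contains all five parts of
\cite[Theorem~5]{FS}. The statements are somewhat stronger than the original ones. In
\cite{FS}, Theorem~\ref{mass} requires that $\min_\Sigma u\ge2$ or that $u$ have small
oscillation on $\Sigma$. Theorem~\ref{eucl}(a) is proved there when $n<8$, when $\Sigma$
is outer-minimizing, or when its inverse mean curvature flow stays smooth.
(Theorem~\ref{mass}(a) can also be obtained from the positive mass theorem for spin
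manifolds; see \cite{Sch}. For $n=3$ and $\Omega$ diffeomorphic to a ball,
Theorem~\ref{mass}(b) is in \cite{MY}, even without mean-convexity.)

\medskip

The difficulty lies in Theorem~\ref{eucl}. It is classical for convex domains \cite{PS},
and part (b) is due to Guan and Li \cite{GL} for star-shaped ones and was announced by
Huisken for outer-minimizing ones. Freire and Schwartz prove both parts with the weak
inverse mean curvature flow of \cite{HI}, adapting \cite{BM} for (a). This calls for the
existence, regularity and long-time behavior of the weak flow, and for a monotonicity
formula valid across its jumps.

The work closest to ours is that of Agostiniani, Fogagnolo and Mazzieri \cite{AFM} and
of Benatti, Fogagnolo and Mazzieri \cite{BFM}, which builds on \cite{FMP} and on
Moser's link between the flow and $p$-harmonic functions \cite{Mo}. These authors obtain
(b) by proving monotonicity formulas along the level sets of the $p$-capacitary
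potential, deducing an $L^p$ Minkowski inequality, and letting $p\to1$. They treat the
case of equality when $\Sigma$ is strictly outer-minimizing. Very recently, (b) has been
proved in $\R^3$ without the outer-minimizing hypothesis \cite{LL,FM,LW}, by methods
specific to surfaces.

We also use the $p$-capacitary potential $w$, but we do not follow its level sets.
Instead we insert $|\nabla w|^{(p-1)(n-2)/(n-1)}$ as a test function for the
\emph{ordinary} capacity. One integration by parts then bounds the capacity of
$\overline\Omega\cup\{|\nabla w|\ge\varepsilon\}$ (Lemma~\ref{key}). Letting first
$p\to1$ and then $\varepsilon\to0$ gives Theorem~\ref{eucl}(a), and the opposite order
gives Theorem~\ref{eucl}(b). To our knowledge this argument is new. The cases of
equality need only a first variation of $\Sigma$, and the statements about the mass need
only the divergence theorem. Apart from textbook material, we quote two standard
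results, both stated in Section~2: the isocapacitary inequality, and the existence and
regularity of $w$.

\section{Preliminaries}

All operators, norms and measures are Euclidean. We write $\nu$ for the outer normal of
$\Omega$, $A$ for the second fundamental form and $\mathring A$ for its trace-free part,
and we set
\[
\theta=\frac{n-2}{n-1},\qquad c=(n-2)\omega,\qquad\text{so that}\qquad
\theta\int_\Sigma H=c\,\cH(\Sigma).
\]
We always assume $H>0$. Then $M$ is connected, since $H$ would be negative at the point
of a bounded component of $M$ farthest from the origin. Fix $R_0$ with
$\overline\Omega\subset B_{R_0}$, and $r_0>0$ such that each point of $\Sigma$ lies on
the boundary of a ball of radius $r_0$ contained in $\Omega$.

For a CF-manifold, asymptotic flatness provides $u-1=O(r^{-\tau})$ and
$\nabla u=O(r^{-\tau-1})$, where $r=|x|$ and we may take $\frac{n-2}2<\tau\le n-2$. The
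conformal transformation laws turn the conditions on scalar and mean curvature, and the
definition of the ADM mass, into
\begin{equation}\label{cf}
\Delta u\le0\ \text{ in }M,\qquad u_\nu=-\frac\theta2Hu\ \text{ on }\Sigma,\qquad
\lim_{R\to\infty}\int_{\partial B_R}u_r=-\frac{cm}2 .
\end{equation}
Since $2\tau>n-2$, a factor $1+O(r^{-\tau})$ in the last integral does not change the
limit.

\begin{defn}
The \emph{capacity} of a compact set $K\subset\R^n$ is
$\cp(K)=\inf\frac1c\int|\nabla\phi|^2$, over locally Lipschitz $\phi$ which equal $1$ on
$K$ and tend to $0$ at infinity. We put $C_0(\Sigma)=\cp(\overline\Omega)$. The capacity
$C_g(\Sigma)$ is defined in the same way from the Dirichlet integral of $g$, which is
$\int_Mu^2|\nabla\phi|^2$.
\end{defn}

By Dirichlet's principle, $C_0(\Sigma)$ and $C_g(\Sigma)$ are attained by the harmonic
and the $g$-harmonic function with these boundary values. We call the first one $v$; it
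satisfies $v=O(r^{2-n})$. Symmetrization gives the \emph{isocapacitary inequality}
(\cite{PS}, \cite[Chapter~2]{Ma}): for every compact $K$,
\begin{equation}\label{iso}
\cp(K)\ge(|K|/\beta)^{\frac{n-2}n}.
\end{equation}

\begin{defn}
$\Sigma$ is \emph{outer-minimizing} if $|\partial\Omega'|\ge|\Sigma|$ for all smooth
bounded open sets $\Omega'\supset\Omega$.
\end{defn}

By a \emph{cutoff} we mean a compactly supported Lipschitz function $\zeta:M\to[0,1]$.
We use the outer-minimizing property only in the form
\begin{equation}\label{om}
|\Sigma|\le\int_M|\nabla\zeta|\qquad\text{for every cutoff with }\zeta|_\Sigma=1 .
\end{equation}
To obtain \eqref{om}, extend $\zeta$ by $1$ to $\Omega$, mollify, and apply Sard's theorem
and the coarea formula.

\medskip

For $1<p<2$, the \emph{$p$-capacitary potential} $w:M\to[0,1]$ is the weak solution of
\[
\dv(|\nabla w|^{p-2}\nabla w)=0,\qquad w|_\Sigma=1,\qquad w\to0\text{ at infinity}.
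\]
It exists, it is $C^1$ up to $\Sigma$, and $\nabla w\to0$ at infinity by the interior
gradient estimate. On $U=\{x\in M:\nabla w\ne0\}$ it is smooth up to $\Sigma$. See
\cite{DiB,Lie}, or the summary in \cite[Section~2]{BFM}. The following elementary bounds
are well known; we include the proof.

\begin{lemma}\label{pot}
Let $E_p=\int_M|\nabla w|^p$, $a=\frac{n-p}{p-1}$ and $L_p=a/r_0$. Then:
\begin{itemize}
\item[(i)] $|\nabla w|\le L_p$ on $\Sigma$, and $L_p^{p-1}\to1$ as $p\to1$;
\item[(ii)] $(R-R_0)E_p\le\int_{M\cap B_R}|\nabla w|^{p-1}$ for $R>R_0$, and
$E_p\le|B_{R_0+1}|$;
\item[(iii)] if \eqref{om} holds, then $\liminf_{p\to1}E_p\ge|\Sigma|$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $|x-z|^{-a}$ are $p$-harmonic, so the comparison principle gives
\[
(r_0/|x-z|)^a\le w(x)\le(R_0/|x|)^a\qquad\text{whenever }B_{r_0}(z)\subset\Omega .
\]
The lower bound, at a point where the ball touches $\Sigma$, gives (i).

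For $0<\delta<1$ let $w_\delta=(w-\delta)_+/(1-\delta)$. Let $\zeta$ be the radial cutoff
that falls linearly from $1$ at $r=R_0$ to $0$ at $r=R$. Testing the equation with
$w_\delta-\zeta$ and letting $\delta\to0$, we find
$E_p=\int_M|\nabla w|^{p-2}\nabla w\cdot\nabla\zeta$. This gives the first bound in (ii).
The second follows from the first, with $R=R_0+1$, by H\"older's inequality.

For $\delta=2^{-a}$ the cutoff $w_\delta$ vanishes outside $B_{2R_0}$. So \eqref{om} gives
$(1-2^{-a})|\Sigma|\le E_p^{1/p}|B_{2R_0}|^{1-1/p}$, and (iii) follows.
\end{proof}

For the cases of equality we use the hypersurfaces
$\Sigma_t=\{x+t\psi(x)\nu(x):x\in\Sigma\}$, where $\psi>0$ is smooth. For small $|t|$
they have positive mean curvature and foliate a neighborhood of $\Sigma$. At $t=0$,
\begin{equation}\label{var}
\frac d{dt}|\Sigma_t|=\int_\Sigma H\psi,\qquad
\frac d{dt}\int_{\Sigma_t}H=\int_\Sigma(H^2-|A|^2)\psi
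=\int_\Sigma(\theta H^2-|\mathring A|^2)\psi .
\end{equation}

\section{Model Case and Main Theorem}

The mass is tied to Euclidean quantities by Picone's identity. The first formula below
is the computation used in \cite{FS} for part (I) of their theorem, and Jauregui
\cite{J} uses the analogous formula with $\phi=1$. What we add is the choice $\phi=1+v$.

\begin{lemma}\label{picone}
On a CF-manifold, let
\[
Q(\phi)=\frac1c\int_M\Big(u^2\Big|\nabla\frac\phi u\Big|^2+\frac{\phi^2}u|\Delta u|\Big).
\]
Then
\[
Q(1-v)=C_0(\Sigma)+\frac m2,\qquad Q(1+v)=C_0(\Sigma)+\frac m2-2\cH(\Sigma).
\]
\end{lemma}

\begin{proof}
As $\Delta u\le0$, the integrand equals $|\nabla\phi|^2-\dv(\phi^2\nabla u/u)$. For
$\phi=1\pm v$, the divergence theorem and \eqref{cf} therefore give
\[
Q(\phi)=C_0(\Sigma)+\frac m2-\frac\theta{2c}\int_\Sigma H\phi^2 .
\]
On $\Sigma$ we have $1-v=0$ and $1+v=2$.
\end{proof}

\begin{ex}
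Let $\Omega=B_R$. Then $v=(R/r)^{n-2}$ and
\[
C_0(\Sigma)=\cH(\Sigma)=(|\Sigma|/\omega)^\theta=(|\Omega|/\beta)^{\frac{n-2}n}=R^{n-2}.
\]
The \emph{Riemannian Schwarzschild manifold} is given, up to translation, by $u=1+v$. It
has $m=2R^{n-2}$ and $u|_\Sigma=2$. Moreover $w=(R/r)^a$, so that
\[
|\nabla w|^{\theta(p-1)}=(a/R)^{\theta(p-1)}\,v\longrightarrow v\qquad\text{as }p\to1 .
\]
This suggests the two test functions we use for a general domain: $1+v$ in place of $u$,
and $|\nabla w|^{\theta(p-1)}$ in place of $v$.
\end{ex}

The parts of the main theorem are numbered as in \cite[Theorem~5]{FS}.

\begin{thm}\label{main}
Let $n\ge3$, and let $\Omega\subset\R^n$ be a bounded open set whose boundary $\Sigma$ is
smooth with $H>0$. In {\rm(I)}, {\rm(III)} and {\rm(IV)}, let $(M,g)$ be a CF-manifold of
mass $m$, and put $\alpha=\min_\Sigma u$.
\begin{itemize}
\item[(I)] $C_0(\Sigma)<C_g(\Sigma)\le C_0(\Sigma)+\frac m2$. The second inequality is an
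equality exactly when $u$ is harmonic.
\smallskip
\item[(II)] $C_0(\Sigma)\le\cH(\Sigma)$, with equality exactly when $\Sigma$ is a round
sphere.
\smallskip
\item[(III)] $\alpha>1$ and $\cH(\Sigma)\le m/\alpha$, with equality exactly when $u$ is
harmonic and $u|_\Sigma$ is constant. In that case $\alpha\ge2$.
\smallskip
\item[(IV)] $\cH(\Sigma)\le\frac m2$, with equality exactly for the Riemannian
Schwarzschild manifold. In particular, $C_0(\Sigma)<\frac m2$ whenever $\alpha<2$.
\smallskip
\item[(V)] If $\Sigma$ is outer-minimizing, then
$(|\Sigma|/\omega)^{\frac{n-2}{n-1}}\le\cH(\Sigma)$, with equality exactly when $\Sigma$
is a round sphere.
\end{itemize}
\end{thm}

\section{Proof of Theorem \ref{main}}

The Model Case shows that equality does hold in (II), (IV) and (V) in the cases stated,
so for these parts only the converse will be discussed.

\begin{proof}[{\bf Proof of (I)}]
First, $u>1$, as observed in \cite{Sch}. Otherwise $u$ attains its minimum on $M$. Since
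$u_\nu<0$, this does not happen on $\Sigma$ and $u$ is not constant, which contradicts the
strong minimum principle. If $\phi$ attains $C_g(\Sigma)$, it follows that
\[
c\,C_g(\Sigma)=\int_Mu^2|\nabla\phi|^2>\int_M|\nabla\phi|^2\ge c\,C_0(\Sigma).
\]
Next, the test function $1-(1-v)/u$ and Lemma~\ref{picone} give
\[
C_g(\Sigma)\le\frac1c\int_Mu^2\Big|\nabla\frac{1-v}u\Big|^2\le Q(1-v)
=C_0(\Sigma)+\frac m2 .
\]

\noindent{\bf Rigidity of (I).}
Since $v<1$ off $\Sigma$, equality forces $\Delta u=0$. Conversely, if $\Delta u=0$, then
$\dv(u^2\nabla\frac{1-v}u)=0$. The test function is then $g$-harmonic, and both
inequalities are equalities.
\end{proof}

Parts (II) and (V) both rest on the next lemma.

\begin{lemma}\label{key}
For $1<p<2$ and $\varepsilon>0$, the compact set
$K_\varepsilon=\overline\Omega\cup\{|\nabla w|\ge\varepsilon\}$ satisfies
\begin{equation}\label{keyeq}
\sqrt{\cp(K_\varepsilon)}\le
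\sqrt{(L_p/\varepsilon)^{\theta(p-1)}\,\cH(\Sigma)}+\sqrt{\varepsilon^{2-p}E_p/c}\, .
\end{equation}
\end{lemma}

\begin{proof}
On $U$ let $N=-\nabla w/|\nabla w|$, and let $A$ and $H=\dv N$ refer to the level sets of
$w$. On $\Sigma\cap U$ we have $N=\nu$, so the notation is consistent. Define
\[
f=|\nabla w|^{\theta(p-1)}\ \text{ on }M,\qquad Z=\theta f\,(\nabla_NN-HN)\ \text{ on }U .
\]
The part of $\nabla\log|\nabla w|$ orthogonal to $N$ is $\nabla_NN$, and the equation
$\dv(|\nabla w|^{p-1}N)=0$ says that $(p-1)\,\partial_N\log|\nabla w|=-H$. Hence
\[
\nabla f=\theta f\,\big((p-1)\nabla_NN-HN\big).
\]
Since $0<p-1<1$, this gives
\begin{equation}\label{z1}
Z\cdot\nabla f\ge|\nabla f|^2\ge\theta^2f^2H^2 .
\end{equation}
Also $\dv(\nabla_NN-HN)=\sum_{i,j}\partial_iN_j\,\partial_jN_i-H^2=|A|^2-H^2$. Therefore
\begin{equation}\label{z2}
\dv Z=\frac{Z\cdot\nabla f}f+\theta f(|A|^2-H^2)
\ge\theta f\Big(|A|^2-\frac{H^2}{n-1}\Big)\ge0 .
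\end{equation}

Let $t=\varepsilon^{\theta(p-1)}$ and $0<\delta<t$, and put
\[
\eta=\min\Big\{1,\frac{(f-\delta)_+}{t-\delta}\Big\}.
\]
This function is supported in $\{f\ge\delta\}$, a compact subset of $U$. So $\eta Z$ is
Lipschitz, and it vanishes near the critical points of $w$ and near infinity. By
\eqref{z1} and \eqref{z2}, we have
$(t-\delta)|\nabla\eta|^2\le Z\cdot\nabla\eta\le\dv(\eta Z)$ almost everywhere. The
divergence theorem and Lemma~\ref{pot}(i) give
\begin{equation}\label{energy}
(t-\delta)\int_M|\nabla\eta|^2\le-\int_\Sigma\eta Z\cdot\nu
=\theta\int_\Sigma\eta fH\le c\,L_p^{\theta(p-1)}\,\cH(\Sigma).
\end{equation}

Finally let $\phi=\min\{1,\eta+w\}$ on $M$ and $\phi=1$ on $\Omega$. This function is
Lipschitz, equals $1$ on $K_\varepsilon$, and tends to $0$ at infinity. Outside
$K_\varepsilon$ we have $|\nabla\phi|\le|\nabla\eta|+|\nabla w|$ and
$|\nabla w|^2\le\varepsilon^{2-p}|\nabla w|^p$. Thus
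\[
\sqrt{c\,\cp(K_\varepsilon)}\le\|\nabla\phi\|_{L^2}
\le\|\nabla\eta\|_{L^2(M)}+\sqrt{\varepsilon^{2-p}E_p}\, .
\]
Insert \eqref{energy} and let $\delta\to0$.
\end{proof}

\begin{remark}
For $p=2$ one has $Z=\nabla f$, and \eqref{z2} is the theorem of Stein and Weiss
\cite{SW} that $|\nabla w|^{(n-2)/(n-1)}$ is subharmonic. For general $p$ it is a form of
the Bochner--Kato inequality behind the monotonicity formulas of \cite{FMP,AFM,BFM}.
Avoiding the critical set by a cutoff in $|\nabla w|$ is also a familiar device in that
literature.
\end{remark}

\begin{proof}[{\bf Proof of (II)}]
We have $C_0(\Sigma)\le\cp(K_\varepsilon)$. Fix $\varepsilon$ and let $p\to1$ in
\eqref{keyeq}. By Lemma~\ref{pot}(i) and (ii),
\[
\sqrt{C_0(\Sigma)}\le\sqrt{\cH(\Sigma)}+\sqrt{\varepsilon|B_{R_0+1}|/c}\, .
\]
Letting $\varepsilon\to0$ proves the inequality.

\medskip
\noindent{\bf Rigidity of (II).}
We use an infinitesimal version of the test functions of \cite{BM,FS}. Take $\psi=1/H$ in
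\eqref{var}, and near $\Sigma$ let $s$ be the function equal to $t$ on $\Sigma_t$. Then
$|\nabla s|=H$ on $\Sigma$, so $\int_{\{0<s<t\}}|\nabla s|^2=t\int_\Sigma H+O(t^2)$. For
small $t>0$, test $C_0(\Sigma)$ with the function equal to $1-\theta s$ between $\Sigma$
and $\Sigma_t$, and to $1-\theta t$ times the harmonic potential of $\Sigma_t$ outside
$\Sigma_t$. Using $C_0(\Sigma_t)\le\cH(\Sigma_t)$ and then \eqref{var}, we get
\begin{align*}
C_0(\Sigma)&\le\theta t\,\cH(\Sigma)+(1-\theta t)^2\,\cH(\Sigma_t)+O(t^2)\\
&=\cH(\Sigma)-\frac t{(n-1)\omega}\int_\Sigma\frac{|\mathring A|^2}H+O(t^2).
\end{align*}
So equality in (II) forces $\mathring A=0$, and each component of $\Sigma$ is a round
sphere. As $M$ is connected, $\Omega$ is a union of balls $B_{R_i}(x_i)$ with disjoint
closures, and $\cH(\Sigma)=\sum R_i^{n-2}$.

Let $v_i=\min\{1,(R_i/|x-x_i|)^{n-2}\}$ and $\phi=\max_iv_i$. Then
$|\nabla\phi|^2\le\sum|\nabla v_i|^2$ almost everywhere. If there are two or more balls,
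this is strict inside each of them, and so $C_0(\Sigma)<\sum R_i^{n-2}$. Hence there is
only one.
\end{proof}

\begin{proof}[{\bf Proof of (III)}]
We saw in (I) that $\alpha>1$. Integrating $\Delta u$ and using \eqref{cf}, as in
\cite{FS},
\[
m=\frac2c\int_M|\Delta u|+\frac\theta c\int_\Sigma Hu\ge\alpha\,\cH(\Sigma).
\]
Equality holds exactly when $\Delta u=0$ and $u|_\Sigma=\alpha$. In that case
$\alpha=m/\cH(\Sigma)$, which is at least $2$ by \eqref{deficit} below.
\end{proof}

\begin{proof}[{\bf Proof of (IV)}]
Lemma~\ref{picone} and (II) give
\begin{equation}\label{deficit}
\frac m2-\cH(\Sigma)=Q(1+v)+\big(\cH(\Sigma)-C_0(\Sigma)\big)\ge0 .
\end{equation}
If equality holds, then $\Sigma$ is a round sphere by (II), and $Q(1+v)=0$ makes
$(1+v)/u$ constant. So $u=1+v$, the manifold is Schwarzschild, and $\alpha=2$. In
particular, $\alpha<2$ implies $C_0(\Sigma)\le\cH(\Sigma)<m/2$.
\end{proof}

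\begin{proof}[{\bf Proof of (V)}]
This time we fix $p$ and let $\varepsilon\to0$ first. The idea of using an isocapacitary
inequality in place of an asymptotic expansion of $w$ is taken from \cite{BFM}.

Put $\rho=|\nabla w|^{p-1}$, and take any $b>L_p^{p-1}\cH(\Sigma)^{1/\theta}$. With
$s=\varepsilon^{p-1}$, inequality \eqref{keyeq} shows that
$\cp(K_\varepsilon)\le(b/s)^\theta$ for all $s$ below some $s_0>0$. Since
$\{\rho\ge s\}\subset K_\varepsilon$, \eqref{iso} gives
\[
|\{\rho\ge s\}|\le\beta\,(b/s)^{\frac n{n-1}}=|\{b\,r^{1-n}\ge s\}|\qquad(0<s<s_0).
\]
The last set is a ball concentric with $B_R$, so the inequality persists when both sets
are intersected with $B_R$. Integrating in $s$,
\[
\int_{M\cap B_R}\min\{\rho,s_0\}\le\int_{B_R}b\,r^{1-n}=b\,\omega R .
\]
The function $(\rho-s_0)_+$ is continuous and compactly supported. So Lemma~\ref{pot}(ii)
yields $(R-R_0)E_p\le b\,\omega R+O(1)$ as $R\to\infty$, and thus $E_p\le b\,\omega$. By
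the choice of $b$,
\[
E_p\le\omega\,L_p^{p-1}\,\cH(\Sigma)^{1/\theta}.
\]
Now let $p\to1$. Lemma~\ref{pot}(i) and (iii) give
$|\Sigma|\le\omega\,\cH(\Sigma)^{1/\theta}$, as required.

\medskip
\noindent{\bf Rigidity of (V).}
An outward variation might destroy property \eqref{om}, so we vary inward. Fix any
$\psi>0$. We claim that $\Sigma_t$ satisfies \eqref{om} for small $t<0$.

Let $\zeta$ be a cutoff on the exterior of $\Sigma_t$, equal to $1$ on $\Sigma_t$. Apply
\eqref{om} for $\Sigma$ to $\zeta+(1-\zeta)(1-\operatorname{dist}(\cdot,\Omega)/\delta)_+$
and let $\delta\to0$. This gives $|\Sigma|\le\int_M|\nabla\zeta|+\int_\Sigma(1-\zeta)$,
that is, $\int_\Sigma\zeta\le\int_M|\nabla\zeta|$. On the region $D$ between $\Sigma_t$
and $\Sigma$, the outer unit normal $X$ of the foliation has $\dv X>0$. Hence
\[
|\Sigma_t|=\int_\Sigma\zeta-\int_D\dv(\zeta X)\le\int_M|\nabla\zeta|+\int_D|\nabla\zeta|,
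\]
which is the claim. So $\cH(\Sigma_t)-(|\Sigma_t|/\omega)^\theta\ge0$ for small $t<0$.

Suppose that equality holds at $t=0$. Then the derivative of this difference at $t=0$ is
nonpositive. Let $e_j$ be the $j$-th elementary symmetric function of the principal
curvatures of $\Sigma$, normalized to be $1$ on the unit sphere. Rescale so that
$|\Sigma|=\omega$, and hence $\int_\Sigma e_1=\omega$. By \eqref{var} the derivative is
$\frac{n-2}\omega\int_\Sigma(e_2-e_1)\psi$. As $\psi>0$ is arbitrary, $e_2\le e_1$ on
$\Sigma$.

We finish with the classical Gauss map estimate, in the manner of Almgren \cite{Al}; see
also \cite{DHMT} for smooth minimizers in $\R^3$. Let $\Sigma_+$ be the set where $A$ is
positive definite. There the ratios $e_{j+1}/e_j$ are nonincreasing in $j$ by Newton's
inequalities, so $e_{n-1}\le e_2\le e_1$. Every unit vector $\xi$ is the normal at a
maximum point of $x\cdot\xi$ on $\Sigma$, where $A\ge0$. The area formula for the Gauss
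map therefore gives
\[
\omega\le\int_{\Sigma_+}e_{n-1}\le\int_{\Sigma_+}e_2\le\int_\Sigma e_1=\omega .
\]
Since $e_1>0$, the set $\Sigma_+$ has full measure and $e_2=e_1$ everywhere. Now
$e_1^2\ge e_2$ gives $e_1\ge1$. But $e_1$ has average $1$, so $e_1=e_2=1$, and all
principal curvatures equal $1$. Thus $\Sigma$ is a union of unit spheres, and there is
only one because $|\Sigma|=\omega$.
\end{proof}

\section{Applications of the Main Theorem}

\begin{proof}[{\bf Proof of Theorem \ref{mass}}]
By (II) and (IV), $m\ge2C_0(\Sigma)$, with equality only for the Schwarzschild manifold.
Combining this with (I) gives (a), and combining it with \eqref{iso} gives (b). Equality
in either one forces $m=2C_0(\Sigma)$. Conversely, the Schwarzschild manifold gives
equality in both, by the Model Case and the equality case of (I).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{eucl}}]
Statement (a) is (II), and statement (b) is (V).
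\end{proof}

\begin{remark}
The quantity $\cH$ is additive over the components $\Sigma_i$ of $\Sigma$. If each of them
is outer-minimizing, then (IV) and (V) give
\[
m\ge2\sum_i\big(|\Sigma_i|/\omega\big)^{\frac{n-2}{n-1}}
\]
for a CF-manifold. Jauregui \cite{J} proved an inequality of this form without the sharp
factor $2$.
\end{remark}

\begin{remark}
Mean-convexity enters the proof of Lemma~\ref{key} only in the last step of
\eqref{energy}. For an arbitrary smooth bounded $\Omega$ one may fill in the bounded
components of $M$ and use $H\le H_+$ at that step. The proof of (II) then gives
$C_0(\Sigma)\le\frac1{(n-1)\omega}\int_\Sigma H_+$ for all $n\ge3$.
\end{remark}

\end{document}
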